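# Convergent perturbation theory for a mobile impurity in the Tonks–Girardeau gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-coupling expansion of the low-energy spectrum of an impurity in a one-dimensional gas of impenetrable bosons is proved to converge. The result holds in the thermodynamic limit, for either sign of the coupling and for every finite mass ratio, so it does not rely on integrability. In particular, the infrared logarithms of the self-energy cancel from the binding energy and the effective mass in all orders. The two-loop effective mass, previously computed numerically, is obtained in closed form. Its coefficient is bounded and vanishes for both very heavy and very light impurities.

## I. Introduction

The binding energy and effective mass of a particle in a quantum medium are most often computed from a diagrammatic series. Whether this series is more than formal depends on the medium. For gapped phonons, convergence follows from analytic perturbation theory (see [1]). For a massless Gaussian field it has been proved by a cluster expansion [2]. For an impurity in a Fermi sea, the large-order behavior has been explored numerically in three dimensions [3].

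One-dimensional media are accessible in experiments [4,5] and are especially delicate, because even an impurity of finite mass causes an orthogonality catastrophe [6–9]. Exact spectra are known when the impurity and host masses are equal [10,11]. Beyond the integrable points one has variational and Monte Carlo results [12–14], and the two-loop theory of Pastukhov [15]. In the Tonks–Girardeau (TG) limit, Ref. [15] gives the energy and the mass through third order in the coupling. It finds a logarithmically divergent residue and suggests that the expansion fails at large mass imbalance. To our knowledge, it has not been shown for unequal masses that the series converges.

We prove that it does. Estimating diagrams in absolute value cannot achieve this. The host propagator decays only as $1/t$, so repeated scattering produces powers of $\ln t$ whose integrals grow factorially. We instead keep the fermion determinant intact, cut the impurity path into independent pieces, and show that averaging over one piece cannot create a zero. The argument is in the spirit of Asano–Ruelle contractions [16] and complex cones [17]. The cancellations in repeated scattering are supplied by the boundedness of the Cauchy integral on Lipschitz curves [18].

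## II. Formulation

### A. Green's function as a path average

An impurity of mass $m_i$ couples with strength $\tilde g$ to the local density of a TG gas of mass $m$ and density $n$. The density correlations of this gas are those of free fermions [19]. We put $\hbar=m=\pi n=1$, so that the sound velocity is $1$, and write

$$\gamma=m/m_i,\qquad \lambda=\tilde g,\qquad \alpha=\lambda/2\pi,\qquad \xi_k=(k^2-1)/2 .$$

The parameters $\gamma$ and $\alpha$ are those of Ref. [15]. Constants $C,C_j$ are absolute, and $\|\cdot\|_1$ is the trace norm.

The Green's function of an impurity injected with momentum $p$, and its Laplace transform, are

$$G(p,\tau)=\int e^{-\tau\varepsilon}S_p(d\varepsilon),\qquad \hat G(z)=\int_0^\infty e^{z\tau}G(p,\tau)\,d\tau=\frac1{\gamma p^2/2+\Sigma(z)-z}. \tag{1}$$

Here $S_p\ge0$ is the spectral function. The impurity spectrum $E(p)$ is the lower edge of its support. It defines the binding energy $\mu_i=E(0)$ and the effective mass $1/m_i^*=E''(0)$.

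Let $X_t$ be a Brownian motion of variance $\gamma t$. The Feynman–Kac formula and Wick's theorem give

$$G(p,\tau)=\mathbb E\,[e^{-ipX_\tau}\Delta_\tau],\qquad \Delta_\tau=\sum_{r\ge0}\frac{\lambda^r}{r!}\int_{[0,\tau]^r}\det[\mathcal G(t_a,t_b)]\,d^rt, \tag{2}$$

$$\mathcal G(t,s)=\int\frac{dk}{2\pi}\,e^{ik(X_t-X_s)-\xi_k(t-s)}\,[1_{t>s}-n_k],\qquad n_k=1_{|k|<1}. \tag{3}$$

Split $\mathcal G=A+B$, where $A$ is (3) with $\xi_k\to\xi_k+1$ and $n_k\to0$. The kernel $A$ is retarded and is bounded by $e^{-(t-s)/2}/\sqrt{2\pi(t-s)}$. The remainder is a superposition of rank-one operators,

$$B=\int\frac{dk\,d\omega}{(2\pi)^2}\frac{|e_{k\omega}\rangle\langle e_{k\omega}|}{(i\omega+\xi_k)(i\omega+\xi_k+1)},\qquad e_{k\omega}(t)=e^{ikX_t+i\omega t},$$

with an absolutely integrable weight. Hence, for every path, on an interval of length $T$,

$$\|A\|\le1,\qquad \|B\|_1\le C_0T. \tag{4}$$

Now divide $[0,\tau]$ into intervals $I_e$. Let $A_e,B_e$ be the diagonal blocks of $A,B$, and let $R$ be the off-diagonal part of $\mathcal G$. The logarithm of $\Delta_\tau$ is a sum of closed loops, and loops made only of the retarded lines $A_e$ vanish. Summing the chains of these lines gives, for $|\lambda|\le1/2$,

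$$\Delta_\tau=\det(1+K+WR),\qquad W_e=\lambda(1+\lambda A_e)^{-1},\qquad K_e=W_eB_e, \tag{5}$$

where $W=\bigoplus W_e$ and $K=\bigoplus K_e$.

Taking a single interval gives $|\Delta_\tau|\le e^{2C_0|\lambda|\tau}$. On a ring with an odd number of particles, a bound of the same form holds uniformly in the length. This justifies taking the thermodynamic limit term by term in (2), and the limit retains the positive representation (1).

### B. Excursions of the impurity

Let $\ell=\nu(\gamma+1/\gamma)$, where the absolute constant $\nu\ge1$ is fixed below. Stop the path at

$$T=\inf\{t\ge\ell:\ X_t\in2\pi\mathbb Z,\ \max_{s\le t}|X_s|\le t/8\},$$

put $Y=X_T$, and repeat the construction from the point reached. By the strong Markov property, this cuts the path into independent, identically distributed excursions $w_1,w_2,\dots$. Each starts from $0$ and has a duration $T_e$ and a displacement $Y_e$.

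The first condition in the definition of $T$ prevents the Fermi-momentum phase from passing from one excursion to the next. The second keeps the junction points on a curve of small slope.

### C. An extended determinant

We regard the excursions as sites of a chain and enlarge the set of their states. A site may be in a state of either of two kinds.

- **Empty.** The state is a pair $(T,Y)\in\mathbb C^2$ with $\operatorname{Re}T>1/2$ and $|\operatorname{Im}T|+|Y|<\frac14\operatorname{Re}T$.
- **Occupied.** The state is a triple $(w,\kappa,K)$. Here $w$ is a continuous real path on $[0,T]$ with $T\ge1$, $w(0)=0$, $\max|w|\le T/8$ and $Y=w(T)\in2\pi\mathbb Z$. The coupling $\kappa$ is complex with $|\kappa|<\rho$, where $\rho$ is fixed below. The operator $K$ is any trace-class operator on $L^2(0,T)$.

To the local time $t$ of an occupied site $e$ assign the coordinates

$$\theta=t+\sum_{j<e}T_j,\qquad x=w_e(t)+\sum_{j<e}Y_j .$$

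Between points of different occupied sites define

$$R=\sum_{\sigma=\pm1}e^{i\sigma(w-w')}\int_{\sigma k>0}\frac{dk}{2\pi}\,e^{i(k-\sigma)(x-x')-\xi_k(\theta-\theta')}\,[1_{e>e'}-n_k], \tag{6}$$

and put $R=0$ within a site. If all sites are occupied, this is the $R$ of (5), because $Y_j\in2\pi\mathbb Z$.

**Lemma 1** (Appendix A). *For every chain, every occupied site $e$ and every empty site $j$:*

(a) $\|R\|\le C_1$, *with* $C_1\ge1$.

(b) $\|1_eR\|_1\le C\sqrt{T_e}$.

(c) $\|\partial_{T_j}R\|_1+\|\partial_{Y_j}R\|_1\le C/\operatorname{Re}T_j$. *The part of $\partial_{T_j}R$ with an end in site $e$ has trace norm at most* $C\sqrt{T_e}\,(\operatorname{Re}T_j)^{-3/2}$.

Set $\rho=1/(8C_1)$ and define

$$f=\det(1+K+WR),\qquad W_e=\kappa_e(1+\kappa_eA_e)^{-1}.$$

The *physical state* of an excursion has $\kappa=\lambda$ and $K=W_eB_e$, so that $\|K\|_1\le2C_0|\lambda|T$. When all sites are in physical states, $f$ equals (5).

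The *core* consists of all empty states and all occupied states with $\|K\|<1/4$. The physical state of a long excursion may lie outside the core.

Call a function of one site *regular* if it has the following three properties.

1. It is holomorphic in $(T,Y)$ on empty states, and in $\kappa$ on occupied states.
2. It is continuous in $K$ in trace norm, and affine along every rank-one direction of $K$.
3. At $\kappa=0$, $K=0$ it equals its value in the empty state with the same $(T,Y)$.

The determinant $f$ is regular in each site. So are its derivatives with respect to the variables of other sites.

When all sites are in the core, $\|K+WR\|\le1/2$, so $f\ne0$. There we can use $\partial\ln f=\operatorname{Tr}[(1+K+WR)^{-1}\partial(WR)]$. Lemma 1 then gives, with an absolute constant $b$,

$$|\partial_{T_j}f|,\ |\partial_{Y_j}f|\le \frac{b\,|f|}{\operatorname{Re}T_j}\quad(j\text{ empty}),\qquad |\partial_{\kappa_e}f|\le b\,T_e|f|\quad(e\text{ occupied}). \tag{7}$$

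Call a function *good* if it is regular in each site, has no zeros in the core, and satisfies (7) there. Thus $f$ is good.

## III. Results

### A. Convergence to all orders

**Theorem.** *There is an absolute constant $c_0>0$ such that the following holds for every $0<\gamma<\infty$, with*

$$\alpha_0=c_0\,\frac{\gamma}{1+\gamma^2}.$$

*The spectrum $E(p)$ extends to a holomorphic function of $(p,\alpha)$ in $|p|<\alpha_0$, $|\alpha|<\alpha_0$, bounded there by $C\alpha_0$. Its Taylor coefficients in $\alpha$ are those of on-shell diagrammatic perturbation theory, and are finite in every order.*

By Cauchy's estimates, the series for $\mu_i$ and $m_i/m_i^*$ therefore converge geometrically for $|\alpha|<\alpha_0$.

The proof rests on a statement about a single site. For a regular function $h$, define the average

$$Lh=\mathbb E\,[e^{zT-ipY}h(\text{physical state})].$$

We work in the complex polydisc

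$$\mathcal D=\{|z|,|p|,|\lambda|<\epsilon/\ell\}.$$

**Lemma 2.** *There are absolute constants $\nu,\epsilon$ for which the following holds in $\mathcal D$. Let $f$ be a good function of one site. Let $F$ be regular, with $|F|\le|f|$ in the core. Then*

$$|Lf/f(\ell,0)-1|\le\tfrac14,\qquad |LF|\le|Lf|,$$

*where $(\ell,0)$ denotes an empty state.*

*Proof.* For $|\zeta|<1$ put $h=f+\zeta F$. It has no zeros in the core, since $h/f$ has positive real part there. A holomorphic function with positive real part in a disc of radius $r$ has logarithmic derivative at most $2/r$ at the center. We use this and (7) to move from $(\ell,0)$ to the physical state in three steps.

(i) Move along the straight segment of empty states from $(\ell,0)$ to $(T,Y)$. Around each point $(T',Y')$ of the segment, the discs of radius $T'/16$ in either variable consist of empty states. Both derivatives of $\ln h$ are therefore at most $C/\ell$. The change of $\ln h$ is at most $C(T-\ell+|Y|)/\ell$.

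(ii) Occupy the site by $w$, keep $K=0$, and raise $\kappa$ from $0$ to $\lambda$. We take $\epsilon\le\rho/2$, so discs of radius $\rho/2$ are available. Then $|\partial_\kappa\ln h|\le CT$, and the change of $\ln h$ is at most $C|\lambda|T$.

(iii) Switch on $K$. Take its singular value decomposition $K=\sum s_i|a_i\rangle\langle b_i|$, first of finite rank. By property 2, $h$ is a multi-affine polynomial in the $s_i$. It has no zeros for complex $|s_i|<1/4$, because these states lie in the core.

Give $r$ of the $s_i$ a common value and set the others to zero. The resulting polynomial has degree at most $r$ and no roots of modulus below $1/4$. So the coefficient of the product of these $r$ variables is at most $4^r|h(K=0)|$. Summing over all subsets of variables, and passing to infinite rank by continuity, we obtain

$$|h(K)/h(K=0)-1|\le e^{4\|K\|_1}-1 .$$

This bound holds also outside the core.

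Combining the three steps with $\|K\|_1\le2C_0|\lambda|T$ and $|Y|\le T$ gives, with $C_2\ge1$,

$$\left|\frac{e^{zT-ipY}h(\text{physical state})}{h(\ell,0)}-1\right|\le\Xi\equiv\exp\left\{C_2\,\frac{T-\ell+|Y|+\epsilon T}{\ell}\right\}-1 . \tag{8}$$

Appendix B shows that $\nu$ and $\epsilon$ can be chosen, independently of $\gamma$, so that

$$\mathbb E\,[(T/\ell)\,\Xi]\le\tfrac14 . \tag{9}$$

Since $T\ge\ell$, it follows that $|Lh/h(\ell,0)-1|\le1/4$. The choice $\zeta=0$ gives the first claim. Moreover $Lf+\zeta LF\ne0$ for all $|\zeta|<1$, which is the second claim. ∎

Now let $f$ be a good function of several sites, and average one of them. Apply Lemma 2 with the other sites fixed in the core, taking for $F$ each of their derivatives in (7), divided by its allowed bound. The conclusion is that *the averaged function is again good, with the same constant $b$*. Any other inequality $|F|\le|f|$ between regular functions survives in the same way. Nothing is lost in a step, so the step can be repeated any number of times.

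The averages commute with each other and with differentiation. Indeed, the determinant obeys $|f|\le\prod_e\exp(\|K_e\|_1+C\sqrt{T_e})$, and this is integrable by Appendix B.

*Proof of the Theorem.* Let $Z_N=L_1\cdots L_Nf$ for the determinant $f$ on $N$ sites, with $Z_0=1$. An empty last site does not affect $f$. Lemma 2 therefore gives $|Z_N/Z_{N-1}-1|\le1/4$.

Hence $Z_N$ has no zeros in $\mathcal D$, and the branch of $\ln Z_N$ vanishing at the origin satisfies $|\ln Z_N|\le N/3$. Appendix C shows that

$$\ln Z_N=N\Phi(z,p,\lambda)+r_N,\qquad |r_N|\le C\ln(2+N), \tag{10}$$

where $\Phi$ is holomorphic in $\mathcal D$ and $|\Phi|\le1/3$.

At $\lambda=0$ the excursions are uncoupled, so $\Phi=\ln\mathbb E\,e^{zT-ipY}$ and $r_N=0$. In particular, at the origin $\Phi=0$ and $\partial_z\Phi=\mathbb ET\ge\ell$.

Apply Cauchy's estimates and the implicit function theorem in the variables $\ell z,\ell p,\ell\lambda$. They give absolute constants $\epsilon_1,\epsilon_2$ with the following properties. In the smaller polydisc $|z|<\epsilon_1/\ell$, $|p|,|\lambda|<\epsilon_2/\ell$, we have $\operatorname{Re}\partial_z\Phi\ge\ell/2$, and the equation

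$$\Phi(z,p,\lambda)=0$$

has a unique holomorphic solution $z=\mathcal E(p,\lambda)$. We decrease $\epsilon_2$ so that $2C_0\epsilon_2<\epsilon_1$. By the Schwarz lemma in $\lambda$, we can also arrange that $|r_N|\le\frac12\ln(2+N)$.

*Identification of $\mathcal E$ with the threshold.* Let $p$ and $\lambda$ be real. Decompose the integral in (1) according to the number $N$ of excursions completed before time $\tau$. For $\operatorname{Re}z<-2C_0|\lambda|$ all integrals converge absolutely, and

$$\hat G(z)=\sum_{N\ge0}Z_N^* . \tag{11}$$

The term $Z_N^*$ contains one additional site, which is coupled only on an initial segment $[0,s]$. That site is averaged with $\mathbb E\int_0^Tds\,e^{zs-ipw(s)}$.

Restricting the operators of a site to $L^2(0,s)$ changes none of the estimates. Thus (8) and (9) give $|Z_N^*/Z_N-\mathbb ET|\le\ell/4$. Equation (9) also implies $\ell\le\mathbb ET\le5\ell/4$. Therefore

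$$|Z_N^*/(\ell Z_N)-1|\le\tfrac12 . \tag{12}$$

For real parameters, $Z_N$ and $Z_N^*$ are real by the symmetry $X\to-X$. They do not vanish, so by continuity they are positive. Hence $\Phi$ and $\mathcal E$ are real.

By (10) and (12), the series (11) is holomorphic near every point of the interval $(-\epsilon_1/\ell,\mathcal E)$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence (Landau's theorem [20]). So the integral $\hat G$ converges, and equals (11), on this whole interval. For $z=\mathcal E-\zeta$ with $\zeta\downarrow0$,

$$\hat G\ge\frac\ell2\sum_N\frac{e^{-CN\ell\zeta}}{\sqrt{2+N}}\to\infty .$$

The abscissa of convergence is therefore $\mathcal E$, which means $\mathcal E=E(p)$. This proves analyticity and the bound, with $c_0=\epsilon_2/(2\pi\nu)$.

*Identification of the coefficients.* The series (11) is jointly holomorphic in $(z,\lambda)$ where $\operatorname{Re}\Phi<0$. Its coefficients in $\lambda$ are thus those of the diagrammatic expansion of $\hat G$, continued in $z$.

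Put $z=E(p,\lambda)-\zeta$ with a small fixed $\zeta>0$, and expand in $\lambda$. Here $\Phi$ is $\zeta$ times a bounded holomorphic function, and $\Phi\le-\ell\zeta/2$ at $\lambda=0$. By (10), (12) and Cauchy's estimates, the coefficient of $\lambda^k$ in $Z_N^*$ is bounded by

$$C_{k,\gamma}\,[1+N\zeta+\ln(2+N)]^k\,e^{-N\ell\zeta/2}.$$

Summing over $N$, the coefficient of $\lambda^k$ in $\zeta\hat G$ is $O(|\ln\zeta|^k)$. The zeroth coefficient equals $1$. Consequently the coefficient of $\lambda^k$ in $1/\hat G$ is $O(\zeta|\ln\zeta|^k)$, which tends to zero.

By (1), this says that the on-shell equation $E=\gamma p^2/2+\Sigma(E-\zeta)$ holds order by order as $\zeta\downarrow0$. That equation determines each coefficient of $E$ from the preceding ones. Hence the on-shell coefficients are finite and coincide with the Taylor coefficients of $E$. ∎

### B. Two-loop coefficients

The Theorem turns the expansions of Ref. [15] into the beginnings of convergent series:

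$$\mu_i=n\tilde g\,[1+\epsilon^{(1)}\alpha+\epsilon^{(2)}\alpha^2+\dots],\qquad \frac{m_i}{m_i^*}=1-4\alpha^2+\delta^{(2)}\alpha^3+\dots$$

The functions $\epsilon^{(2)}(\gamma)$ and $\delta^{(2)}(\gamma)$ were evaluated there numerically. In Appendix D we find

$$\delta^{(2)}=4\gamma\,\epsilon^{(2)}+\frac{32\gamma\ln\gamma}{1-\gamma^2}, \tag{13}$$

$$\epsilon^{(2)}=\frac{2\pi^2}{3}\,\frac{2-\gamma}{1+\gamma}+\frac{4\gamma}{1-\gamma^2}\Big[2\gamma\ln^2\gamma-4\,\mathrm{Li}_2(1-\gamma)+(1+\gamma)\,\mathrm{Li}_2(1-\gamma^2)\Big]. \tag{14}$$

At $\gamma=1$ these give $\epsilon^{(2)}=\pi^2/3$ and $\delta^{(2)}=4(\pi^2/3-4)$, in agreement with McGuire's solution [10]. At $\gamma=0$ we get $\epsilon^{(2)}=4\pi^2/3$. This agrees with the static-scatterer energy $\pi^{-1}\int_0^1k\arctan(\lambda/k)\,dk$.

At extreme mass ratios,

$$\delta^{(2)}\simeq32\gamma\ln\gamma\quad(\gamma\to0),\qquad \delta^{(2)}\simeq-\frac{16(\pi^2-9)}{3\gamma}\quad(\gamma\to\infty).$$

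So $\delta^{(2)}$ is bounded on $0<\gamma<\infty$ and vanishes at both ends. Only its slope diverges, at $\gamma=0$. Its strong dependence on $\gamma$, taken in Ref. [15] as a sign that perturbation theory breaks down, involves no growth of the two-loop term.

## IV. Conclusions

We have shown that, for any finite mass ratio, the spectrum of a mobile impurity in the TG gas is analytic in the coupling and the momentum near zero. The diagrammatic series for the binding energy and the effective mass converge, although the self-energy itself contains infrared logarithms. The two-loop mass is given by (13) and (14).

Several questions are not settled here. We have not optimized $c_0$. Our lower bound on the radius of convergence decreases at large mass imbalance, although the boundedness of (13) suggests that the true radius may not. We have not proved the exact formula for the threshold exponent [8,15]. The extension to finite boson repulsion also remains open, since the proof uses the determinant structure of the TG gas.

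## V. Appendices

### A. Proof of Lemma 1

Place consecutive intervals $I_e$ of lengths $\operatorname{Re}T_e$ on a real axis $t$. Let $\theta(t)$ and $y(t)$ be piecewise linear, with increments $T_e$ and $Y_e$ on $I_e$. Then

$$\operatorname{Re}\theta=t,\qquad |\operatorname{Im}\dot\theta|+|\dot y|\le\tfrac14 .$$

On an occupied interval, $x-y$ is real and $|x-y|\le T_e/4$. Write $r=|t-s|$ and $u=|k|-1$. Since $|u|\le2|\xi_k|$, the integrand of (6) is bounded by $e^{-|\xi_k|r/2}$.

*Parts (b) and (c).* Consider the lines of momentum $k$ that cross a given junction or a given empty site. They form a rank-one operator $|a_k\rangle\langle b_k|$. Each vector decays as $e^{-|\xi_k|d/2}$ with the distance $d$ from the crossing, so its norm is at most $|\xi_k|^{-1/2}$. Restricted to $I_e$, its norm is also at most $\sqrt{T_e}$. Hence

$$\|1_eR\|_1\le C\int dk\,|\xi_k|^{-1/2}\min(\sqrt{T_e},|\xi_k|^{-1/2})\le C\sqrt{T_e}.$$

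Differentiating with respect to $T_j$ or $Y_j$ affects only the lines that cross site $j$. It gives them a weight of at most $2|\xi_k|e^{-|\xi_k|\operatorname{Re}T_j/2}$. Part (c) then follows from

$$\int dk\,|\xi_k|^ae^{-|\xi_k|S/2}\le CS^{-1-a},\qquad a=0,\tfrac12 .$$

*Part (a).* The factors $e^{i\sigma w}$ are unitary and can be dropped. Put $\mathcal Z=\theta-i\sigma x$, and let $\delta$ denote the difference between the values at $t$ and $s$.

The exponent in (6) is $-u\,\delta\mathcal Z-u^2\delta\theta/2$. The variable $u$ ranges over $(0,\infty)$ for $t>s$, and over $(-1,0)$ for $t<s$. Also $|\operatorname{Re}\delta\mathcal Z|\ge3r/4$.

Omit the $u^2$ term and, for $t<s$, extend the range to $-\infty$. The error is at most $C\int u^2r\,e^{-|u|r/4}du+Ce^{-3r/4}/r$. The kernel is therefore

$$\frac1{2\pi\,\delta\mathcal Z}+O\big(\min(r^{-1},r^{-2})\big).$$

Next replace $x$ by $y$. For $t\in I_e$ and $s\in I_{e'}$ with $e\ne e'$, the total error is at most

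$$C\min\big(r^{-1},(T_e+T_{e'})\,r^{-2}\big). \tag{15}$$

The curve $\theta-i\sigma y$ has a derivative within $1/4$ of $1$. It is thus a Lipschitz graph of slope at most $1/3$, traversed with speed between $3/4$ and $5/4$. The principal-value Cauchy integral on a Lipschitz graph is bounded on $L^2$, with a norm depending only on the slope [18]. Removing its diagonal blocks at most doubles the norm. This bounds the main term.

It remains to bound (15). By symmetry it suffices to treat the kernel $\min(r^{-1},T_er^{-2})$ for $t\in I_e=(0,T_e)$ and $s=-a<0$. Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator, and let $\varphi\ge0$ be a test function.

The region $a>T_e$ contributes at most $C\mathcal M\varphi(t)$. For $a\le T_e$, the definition of $\mathcal M$ gives

$$\int_0^a\varphi(-a')\,da'\le2\int_0^a\mathcal M\varphi(a')\,da' .$$

Since $1/(t+a)$ decreases with $a$, it follows that

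$$\int_0^{T_e}\frac{\varphi(-a)}{t+a}\,da\le2\int_0^{T_e}\frac{\mathcal M\varphi(a)}{t+a}\,da .$$

By Hilbert's inequality, the right side has $L^2(I_e)$ norm at most $2\pi\|\mathcal M\varphi\|_{L^2(I_e)}$. Summing the squares over $e$ and using $\|\mathcal M\varphi\|_2\le C\|\varphi\|_2$ proves (a).

### B. Statistics of the excursions

We use the bound $\mathbb P(\max_{s\le t}|X_s|>a)\le2e^{-a^2/2\gamma t}$ on dyadic time intervals. The probability that the slope condition fails at some time after $t\ge\ell$ is then at most

$$\sum_{j\ge0}2e^{-2^jt/256\gamma}\le Ce^{-t/256\gamma}.$$

The probability of avoiding $2\pi\mathbb Z$ during a time $u$ is at most $2e^{-\gamma u/8}$. Therefore

$$\mathbb P(T>\ell+2u)\le Ce^{-(\ell+u)/256\gamma}+2e^{-\gamma u/8}.$$

Since $\ell/\gamma\ge\nu$ and $\gamma\ell\ge\nu$, we obtain

$$\mathbb P(T-\ell>a\ell)\le Ce^{-\nu a/512},\qquad \mathbb P(|Y|>a\ell)\le\mathbb P(T>2\ell)+2e^{-\nu a^2/4}.$$

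Thus $(T-\ell)/\ell$ and $Y/\ell$ tend to zero in probability as $\nu\to\infty$, uniformly in $\gamma$. Because $|Y|\le T/8$, their exponential moments of any fixed order stay bounded. Hence $\mathbb E[(T/\ell)\Xi]\to0$ as $\nu\to\infty$ and $\epsilon\to0$, uniformly in $\gamma$. This gives (9).

### C. Cutting the chain

Take $N$ averaged sites, then an empty site $(S,0)$ with $S\ge\ell$, then $M$ averaged sites. Denote the result by $Z_{N,M}(S)$. It is the restriction of a good function of the middle site, so

$$|Z_{N+M+1}/Z_{N,M}(\ell)-1|\le\tfrac14,\qquad |\partial_S\ln Z_{N,M}|\le b/S .$$

As $S\to\infty$, the lines crossing the gap vanish in trace norm. By dominated convergence, $Z_{N,M}(S)\to Z_NZ_M$.

We need a better bound on the derivative at large $S$. Write $\partial_Sf=\sum_{e\le N}F_e$, where $F_e$ collects the differentiated lines whose left end lies in site $e$. Lemma 1(c) gives $|F_e|\le C_3\sqrt{T_e}\,S^{-3/2}|f|$ in the core.

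The function $F=F_eS^{3/2}/(C_3\sqrt{T_e})$ vanishes at $\kappa_e=0$, $K_e=0$. We set it to zero on the empty states of site $e$. It is then regular in each of the averaged sites, and $|F|\le|f|$.

Average all these sites except $e$. The inequality $|F|\le|f|$ survives. Now apply (8) at site $e$ to $f$ and to $f+F/2$, which agree at $(\ell,0)$. This gives

$$|e^{zT_e-ipY_e}F(\text{physical state})|\le4\,\Xi\,|f(\ell,0)| .$$

Since $\mathbb E[\sqrt T\,\Xi]\le\sqrt\ell/4$ by (9), the fully averaged $F_e$ is at most $C\sqrt\ell\,S^{-3/2}|Z_{N,M}|$. Therefore

$$|\partial_S\ln Z_{N,M}|\le C\min\big(S^{-1},\,N\sqrt\ell\,S^{-3/2}\big).$$

Integrating from $\ell$ to infinity yields

$$|\ln Z_{N+M+1}-\ln Z_N-\ln Z_M|\le C\ln(2+N).$$

The branches of the logarithms match, because all terms vanish at the origin of $\mathcal D$.

For $u_N=\ln Z_{N-1}$ this reads $|u_{N+M}-u_N-u_M|\le C\ln(1+N)$. Iterating at fixed $N$ shows that every limit point of $u_M/M$ lies within $C\ln(1+N)/N$ of $u_N/N$. Hence $u_N/N$ converges uniformly in $\mathcal D$ to a holomorphic function $\Phi$, at this rate. This proves (10).

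### D. Two-loop integrals

Let $v=\gamma p$ and $D=\xi_k-\xi_q+\gamma(k-q)^2/2-v(k-q)$, where $|k|>1>|q|$. The on-shell diagrams of Ref. [15] give

$$E=\frac{\gamma p^2}2+\frac\lambda\pi-\lambda^2\!\int\frac{dq}{2\pi}\,t_q+\lambda^3\left[\int\frac{dq}{2\pi}\,t_q^2-\int\frac{dk}{2\pi}\,\Pi_k^2\right]+O(\lambda^4),$$

$$t_q=\int\frac{dk}{2\pi D},\qquad \Pi_k=\int\frac{dq}{2\pi D}.$$

Put $\beta=(1-\gamma)/(1+\gamma)$, $s=1+\beta$ and $a(y)=\operatorname{artanh}y$. The denominator factorizes:

$$D=\tfrac12(1+\gamma)(k-q)\,[k-v+\beta(q-v)].$$

Use partial fractions, and then substitute $q=(y+v)/(1+vy)$ and $k=-1/y$, with $|y|<1$. We obtain

$$t_q=\frac{(1+vy)\Lambda}{\pi(1-v^2)y},\qquad \Pi_k=\frac{y\Lambda}{\pi(1+vy)},\qquad \Lambda=a(y)+a\!\left(\frac{\beta y}{1+svy}\right).$$

The cubic term of $E$ is therefore $\lambda^3I(v)/2\pi^3$, where

$$I(v)=\int_{-1}^1\Lambda^2\left[\frac1{(1-v^2)y^2}-\frac1{(1+vy)^2}\right]dy .$$

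It follows that $\epsilon^{(2)}=2I(0)$ and $\delta^{(2)}=4\gamma I''(0)$.

*The mass.* With $\Lambda_0=a(y)+a(\beta y)$ and $d=1-\beta^2y^2$,

$$\Lambda=\Lambda_0-sv\,\frac{\beta y^2}{d}+s^2v^2\,\frac{\beta y^3}{d^2}+\dots$$

Consequently

$$\frac{I''(0)}4-\frac{I(0)}2=\int_0^1\left\{(1-3y^2)\Lambda_0^2+\left[\frac{2s^2\beta y(1-y^2)}{d^2}-\frac{4s\beta y^3}{d}\right]\Lambda_0+\frac{s^2\beta^2y^2(1-y^2)}{d^2}\right\}dy .$$

Since $\Lambda_0'=s(1-\beta y^2)/[(1-y^2)d]$, the integrand equals

$$\partial_y\left[y(1-y^2)\Lambda_0^2+\frac{s(1-y^2)(1+\beta y^2)}{d}\,\Lambda_0\right]-\frac{s^2}{d}.$$

The bracket vanishes at both ends of the interval. Hence $I''(0)=2I(0)-4s^2a(\beta)/\beta$. With $a(\beta)=-\frac12\ln\gamma$, this is (13).

*The energy.* Expand the square in $I(0)=\int_{-1}^1\Lambda_0^2\,(y^{-2}-1)\,dy$. The $a(y)^2$ term gives $\pi^2/6$. In the $a(\beta y)^2$ term, rescale $y$. Differentiate the cross term with respect to $\beta$ and use

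$$\int_0^1\frac{a(y)}y\,dy=\frac{\pi^2}8,\qquad \int_0^1\frac{y\,a(y)}{1-\beta^2y^2}\,dy=\frac{a(\beta)^2}{2\beta^2}.$$

The second identity follows by comparing Taylor coefficients in $\beta$. The result is

$$I(0)=\frac{\pi^2}6+\frac{\pi^2\beta}2-2(1-\beta)\int_0^\beta\left(\frac1{x^2}+\frac1\beta\right)a(x)^2\,dx .$$

Finally, differentiation with respect to $\beta$ confirms that

$$\int_0^\beta\frac{a(x)^2}{x^2}\,dx=\Big(1-\frac1\beta\Big)a(\beta)^2+\mathrm{Li}_2(1-\gamma),$$

$$\int_0^\beta a(x)^2\,dx=(\beta-1)\,a(\beta)^2+\mathrm{Li}_2(1-\gamma)-\tfrac12\mathrm{Li}_2(1-\gamma^2).$$

Substituting these gives (14).

## References

[1] S. Das Sarma, arXiv:2610.10030.

[2] A. Abdesselam and D. Hasler, arXiv:1008.4628.

[3] K. Van Houcke, F. Werner, and R. Rossi, arXiv:1911.01345.

[4] J. Catani *et al.*, Phys. Rev. A **85**, 023623 (2012).

[5] M. Horvath *et al.*, arXiv:2602.12320.

[6] H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).

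[7] A. Lamacraft, arXiv:0810.4163.

[8] A. Kamenev and L. I. Glazman, Phys. Rev. A **80**, 011603(R) (2009).

[9] G. Orso, arXiv:2604.12475.

[10] J. B. McGuire, J. Math. Phys. **6**, 432 (1965); **7**, 123 (1966).

[11] Z. Ristivojevic, arXiv:2109.15028.

[12] S. Giraud and R. Combescot, arXiv:0902.0949.

[13] B. Kain and H. Y. Ling, arXiv:1709.07408.

[14] L. Parisi and S. Giorgini, Phys. Rev. A **95**, 023619 (2017).

[15] V. Pastukhov, *Impurity states in the one-dimensional Bose gas*, arXiv:1707.02904.

[16] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971).

[17] H. H. Rugh, Ann. of Math. **171**, 1707 (2010).

[18] R. R. Coifman, A. McIntosh, and Y. Meyer, Ann. of Math. **116**, 361 (1982).

[19] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[20] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Ch. II.
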